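\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\begin{document}

\title{Optimal conversion of a W state to a Greenberger-Horne-Zeilinger state in spatially separated cavities with photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remote atoms cannot turn a W state into a Greenberger-Horne-Zeilinger (GHZ) state by local operations and classical communication, but they can do so by sending photons to a detection station. The existing cavity scheme of this kind treats three atoms and succeeds with probability $3\eta^3/4$, where $\eta$ is the probability that a photon is collected and detected. Here we determine the optimum. If each of $N\geq3$ nodes emits at most one photon and the measurement at the station commutes with the total photon number, the largest probability of an exact conversion is $\eta^{N-1}(2-\eta)$. For three nodes, a three-port beam splitter and on/off detectors approach this value arbitrarily closely. The conversion is then nearly deterministic without loss, and its probability scales as $2\eta^2$ under strong loss. For every $N$, an exact conversion needs $N-1$ detected photons, and a ring of polarization beam splitters works with this number. For any fixed fidelity close to but below one, the optimal probability is of order $\eta^{\lceil N/2\rceil-1}$. We also calculate the effects of cavity decay and spontaneous decay on the ring scheme.
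\end{abstract}

\maketitle

\section{Introduction}

Multipartite entanglement underlies tests of local realism and many tasks in quantum networks. Its two standard forms are the Greenberger-Horne-Zeilinger (GHZ) state~\cite{GHSZ} and the W state~\cite{DVC},
\begin{equation}
\ket{{\rm GHZ}_N}=\frac{\ket0^{\otimes N}+\ket1^{\otimes N}}{\sqrt2},\qquad
\ket{W_N}=\frac{1}{\sqrt N}\sum_{j=1}^N\sigma_j^+\ket0^{\otimes N},
\end{equation}
where $\sigma^+=\ket1\bra0$ and $N\geq3$. Local operations and classical communication (LOCC) cannot transform either state into the other, even with a small probability~\cite{DVC}. A conversion must therefore be approximate or use a nonlocal resource. Walther {\it et al.} obtained approximate W states from GHZ states by local filtering~\cite{Walther}. Song {\it et al.} turned a four-atom W state into a GHZ state by engineered dissipation~\cite{Song}. Later work has given deterministic conversions of interacting Rydberg atoms~\cite{Zheng,Haase}, and photonic conversions based on a nonlocal gate~\cite{Tashima} or on cross-Kerr nonlinearity~\cite{Ji}.

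For atoms in distant cavities, the natural nonlocal resource is the interference of emitted photons~\cite{Cabrillo,BK}. Wang {\it et al.} used it to convert $\ket{W_3}$ exactly into $\ket{{\rm GHZ}_3}$ with probability $3\eta^3/4$~\cite{Wang}. To our knowledge this is still the best figure for a conversion that uses only emitted photons and linear optics. Related schemes generate GHZ states from unentangled nodes, either with $N$ detected photons~\cite{Vivoli} or approximately at a rate of order $\eta^{\lceil N/2\rceil}$~\cite{Shimizu}. Singh {\it et al.} distill a four-qubit GHZ state from two W states~\cite{Singh}.

In this paper we find the limits of conversion in a single round of emission, which is the setting of Ref.~\cite{Wang}. The class of schemes is defined in Sec.~\ref{sec:bounds}. Our results improve on Ref.~\cite{Wang} in three respects.

(i) With at most one photon per node, the optimal probability of an exact conversion is
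\begin{equation}\label{main}
P_{\rm opt}=\eta^{N-1}(2-\eta).
\end{equation}
For $N=3$ it is approached with passive linear optics, and it exceeds $3\eta^3/4$ by the factor $4(2-\eta)/(3\eta)$.

(ii) The least number of detected photons for an exact conversion is $N-1$, whereas unentangled nodes need $N$. For $N=3$ the optical network of Ref.~\cite{Wang} already works with two photons.

(iii) For a fixed fidelity close to but below one, the optimal probability is of order $\eta^{\lceil N/2\rceil-1}$. It is thus linear in $\eta$ for three and four nodes.

Throughout, $\eta$ is the same for all nodes and modes. It includes the efficiency of the detectors, since a common detector loss commutes with a passive network. As in Ref.~\cite{Wang}, dark counts are neglected and local operations are ideal.

\section{Conversion by interference of $N-1$ polarized photons}\label{sec:ring}

We take the atom of Ref.~\cite{Wang}, with long-lived levels $\ket{g_j}$, $\ket{e_j}$ and excited levels $\ket{f_j}$ for $j=L,R$, and add one uncoupled level $\ket s$. Each atom interacts with a classical field and with its cavity through
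\begin{equation}\label{ham}
H_{\rm I}=\sum_{j=L,R}\Big[\Delta\ket{f_j}\bra{f_j}+\big(\lambda_c a_j\ket{f_j}\bra{e_j}+\Omega\ket{f_j}\bra{g_j}+{\rm H.c.}\big)\Big].
\end{equation}
The Raman transition takes $\ket{g_j}$ to $\ket{e_j}$ and releases one photon of polarization $j$. Each node first maps its W qubit by $\ket0\to(\ket{g_L}+\ket{g_R})/\sqrt2$ and $\ket1\to\ket s$. Emission then gives
\begin{equation}
\ket0_i\to\frac{1}{\sqrt2}\big(\ket{e_L}_i a^\dagger_{i,L}+\ket{e_R}_i a^\dagger_{i,R}\big)\ket{\rm vac},\qquad
\ket1_i\to\ket s_i\ket{\rm vac}.
\end{equation}
Every term of $\ket{W_N}$ has exactly one silent atom, so exactly $N-1$ photons are emitted.

Wave plates and polarization beam splitters send the $L$ photon of atom $m$ and the $R$ photon of atom $m+1$ to port $m$, with indices taken modulo $N$. Each port is analyzed in the diagonal basis by two on/off detectors:
\begin{equation}
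a^\dagger_{m,L}\to\frac{b^\dagger_{m,+}+b^\dagger_{m,-}}{\sqrt2},\qquad
a^\dagger_{m+1,R}\to\frac{b^\dagger_{m,+}-b^\dagger_{m,-}}{\sqrt2}.
\end{equation}
For $N=3$ this is the network of Ref.~\cite{Wang}.

We keep the events in which $N-1$ different ports click. In these events no photon has been lost. By symmetry let port $N$ be the dark one, and let $\epsilon_m=\pm1$ label the detector that fired at port $m$. Suppose that atom $j$ is silent. If $j>1$, atom 1 must have emitted $L$, because its $R$ photon goes to the dark port. This fills port 1, and the same reasoning forces $L$ on all atoms up to $j-1$. Starting from atom $N$, we find likewise that all atoms beyond $j$ emitted $R$. The unnormalized atomic state is therefore
\begin{equation}
\frac{\eta^{(N-1)/2}}{2^{N-1}\sqrt N}\sum_{j=1}^N\Big(\prod_{m=j}^{N-1}\epsilon_m\Big)\ket{e_L}^{\otimes(j-1)}\ket s\ket{e_R}^{\otimes(N-j)}.
\end{equation}
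Atoms $2,\dots,N-1$ now measure the projector $\ket s\bra s$, and we require that none of them is found in $\ket s$. Only $j=1$ and $j=N$ survive, leaving
\begin{equation}\label{ringghz}
\frac{1}{\sqrt2}\big(\epsilon_1\cdots\epsilon_{N-1}\ket{s,e_R,\dots,e_R}+\ket{e_L,\dots,e_L,s}\big).
\end{equation}
The two terms are orthogonal on every atom, so local unitaries turn this state into $\ket{{\rm GHZ}_N}$. There are $N$ choices of the dark port and $2^{N-1}$ sign patterns, which gives
\begin{equation}\label{pring}
P=N\,2^{N-1}\,\frac{2\eta^{N-1}}{4^{N-1}N}=2^{2-N}\eta^{N-1}.
\end{equation}
The fidelity is one for every $\eta$. For three atoms $P=\eta^2/2$, which exceeds $3\eta^3/4$ whenever $\eta<2/3$.

\section{Conversion by interference of time-bin photons}\label{sec:time}

We now let each node store its W qubit and emit from a separate memory, which may consist of further atomic levels or a second atom. Two known LOCC procedures will be used.

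The first is the random distillation of Fortescue and Lo~\cite{FL}. In $n$ rounds it converts $\ket{W_3}$, with probability $n/(n+1)$, into an exact Bell pair between two of the nodes. The pair is random but known.

The second is fusion. Suppose that a node holds one qubit of a Bell or GHZ state and also shares a Bell pair with a new node. It applies a controlled-NOT from the first qubit to the second and measures the second. After a conditional bit flip at the new node, the GHZ state has grown by one party.

\medskip\noindent{\it Three nodes.} Node $i=1,2,3$ emits one photon into $d\geq3$ time bins and prepares
\begin{equation}\label{qudit}
\frac{1}{\sqrt d}\sum_{t=1}^d\ket t_i\,a^\dagger_{i,t}\ket{\rm vac}.
\end{equation}
Such states have been produced with trapped ions for $d\leq4$ and used to raise the success fraction of two-node entanglement to $1-1/d$~\cite{Shalaev}. The photons meet on a symmetric three-port beam splitter,
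\begin{equation}
a^\dagger_{i,t}\to\frac{1}{\sqrt3}\sum_{m=1}^3\omega^{im}\,b^\dagger_{m,t},\qquad\omega=e^{2\pi{\rm i}/3},
\end{equation}
followed by three on/off detectors. Let $T$ be the set of bins in which a click occurs. Each node measures the projector onto ${\rm span}\{\ket t:t\in T\}$. Two kinds of event are kept.

In the first, $T=\{t_1,t_2,t_3\}$. All photons have then been detected, in distinct bins. This happens with probability $\xi_d\eta^3$, where $\xi_d=(1-1/d)(1-2/d)$. If detector $m_l$ fired in bin $t_l$, the memories are in the state
\begin{equation}\label{perm}
\frac{1}{\sqrt6}\sum_{\pi\in S_3}\bigotimes_{i=1}^3\omega^{i\,m_{\pi(i)}}\ket{t_{\pi(i)}}_i .
\end{equation}
Each phase factor can be removed locally. If any one node measures its memory in the basis $\ket t$, the other two are left with a Bell pair. The nodes can thus decide afterwards which pair is entangled. They first apply random distillation to the W state and obtain a Bell pair between some nodes $i$ and $j$. Node $i$ then measures its memory, which entangles $j$ with the third node. Fusion at $j$ gives $\ket{{\rm GHZ}_3}$. The conditional success probability is $n/(n+1)$.

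In the second kind of event, $T=\{t,t'\}$ and exactly one node $l$ finds its memory outside $T$. The photon of node $l$ was then lost, and the other two nodes $i$ and $j$ supplied one click each. This happens with probability $3\xi_d\eta^2(1-\eta)$. Up to a known phase, the memories of $i$ and $j$ are in the state $(\ket{t,t'}+\ket{t',t})/\sqrt2$, uncorrelated with the lost photon. Node $i$ now measures its W qubit. With probability $2/3$ it obtains $0$, which leaves a Bell pair between $j$ and $l$. Fusion at $j$ again gives $\ket{{\rm GHZ}_3}$.

Adding the two contributions, we obtain an exact conversion with probability
\begin{equation}\label{ptime}
P=\Big(1-\frac1d\Big)\Big(1-\frac2d\Big)\,\eta^2\Big[2(1-\eta)+\frac{n}{n+1}\,\eta\Big].
\end{equation}
This tends to $\eta^2(2-\eta)$ as $d,n\to\infty$. The ratio $P/\eta^3$ decreases with $\eta$, and for $d=16$, $n=11$ it equals $385/512>3/4$ at $\eta=1$. These finite values therefore beat Ref.~\cite{Wang} at every efficiency.

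\medskip\noindent{\it Any number of nodes.} If the station is not restricted to passive optics, the same idea works for all $N$ with $d=2$. The station determines which photons have arrived, without reading their bins, and projects those photons onto a GHZ basis. If all $N$ arrive, the memories are left in a GHZ state. If only photon $l$ is missing, the other $N-1$ memories are left in a GHZ state. In that case we pick a node $j\neq l$ and let all nodes except $j$ and $l$ measure their W qubits. With probability $2/N$ all results are $0$, and the resulting Bell pair attaches node $l$ by fusion. Hence
\begin{equation}\label{pgen}
P=\eta^N+N\eta^{N-1}(1-\eta)\,\frac2N=\eta^{N-1}(2-\eta).
\end{equation}

\medskip\noindent{\it Approximate conversion.} Fewer clicks suffice if a small error is allowed. Put $r=\lceil N/2\rceil$ and $\nu=r-1$, and take $d\geq\nu$. Each node prepares an equal superposition of the state~(\ref{qudit}) and a silent state $\ket\varnothing\ket{\rm vac}$. A passive network, identical for all bins, sends a photon from node $i$ to detector $j=1,\dots,\nu$ with amplitude $u_{ji}$. Any matrix $u$ can be realized up to an overall factor, because a matrix of norm at most one is a block of a unitary. We keep the events in which each detector $j$ clicks in exactly one bin $t_j$ and these bins are distinct. Each node then applies to its W qubit and memory the filter
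\begin{equation}
M=\frac{1}{\sqrt r}\Big(\ket0\bra{0,\varnothing}+\ket1\bra{1,\varnothing}+\sum_{j=1}^{\nu}\ket1\bra{0,t_j}\Big),
\end{equation}
which has norm one. If exactly $\nu$ photons were emitted, the output is
\begin{equation}\label{approxout}
(2r)^{-N/2}\Big(\frac\eta d\Big)^{\nu/2}\prod_{j=1}^{\nu}\Big(\sum_iu_{ji}\sigma_i^+\Big)\ket{W_N}.
\end{equation}

For even $N=2r$, let $X$ be the sum of $\sigma_i^+$ over the first $r$ nodes and $Y$ the sum over the other $r$ nodes. Local phase flips, applied at the start, turn the W state into $(X-Y)\ket0^{\otimes N}/\sqrt N$. We choose $\sum_iu_{ji}\sigma_i^+=c(X-\zeta^jY)$, with $\zeta=e^{2\pi{\rm i}/r}$ and a small constant $c>0$. The factorization familiar from NOON-state generation~\cite{Fiurasek} shows that the output is proportional to
\begin{equation}
\prod_{j=0}^{r-1}(X-\zeta^jY)\ket0^{\otimes N}=(X^r-Y^r)\ket0^{\otimes N}=r!\,\big(\ket{1^r0^r}-\ket{0^r1^r}\big).
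\end{equation}
This is a GHZ state up to local unitaries. The W state supplies the factor with $j=0$ and so replaces one click.

For odd $N=2r-1$, let $X$ act on the first $r$ nodes and $Y$ on the next $r-2$ nodes. The phase flips and the amplitudes $u_{ji}$ for these nodes are as before. The last node instead uses the filter $r^{-1/2}(\ket0\bra{0,\varnothing}+\sum_j\ket1\bra{1,t_j})$ and the amplitudes $u_{jN}=c\,c_j$, where
\begin{equation}
c_j=r(r-1)\prod_{l\neq j}(\zeta^j-\zeta^l)^{-1}
\end{equation}
and $l$ runs over $1,\dots,\nu$. With the same prefactor as in the even case, the output becomes
\begin{equation}
\Big[(X^r-Y^r)\otimes\ket0_N+\sum_jc_j\prod_{l\neq j}(X-\zeta^lY)\otimes\ket1_N\Big]\ket0^{\otimes(N-1)}.
\end{equation}
Here $Y^r=0$, and by Lagrange interpolation the sum over $j$ equals $r(r-1)Y^{r-2}$. The output is thus $r!\,(\ket{1^r0^{r-2}}\ket0+\ket{0^r1^{r-2}}\ket1)$, again a GHZ state.

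There are $d!/(d-\nu)!\geq d^\nu\,\nu!/\nu^\nu$ choices of the bins. By Eq.~(\ref{approxout}), these exact events have total probability at least $A_N\eta^\nu$, where $A_N>0$ depends only on $N$. Events with more than $\nu$ emitted photons add incoherently, since they leave undetected photons behind. They pass the filters only if all emitted photons lie in the $\nu$ announced bins, so that two photons share a bin. The probability that this happens and that at least $\nu$ photons arrive is at most $\binom N2\binom N\nu\eta^\nu/d$. The success probability and the fidelity therefore satisfy
\begin{equation}\label{papprox}
P\geq A_N\,\eta^{\lceil N/2\rceil-1},\qquad F\geq1-\frac{B_N}{d},
\end{equation}
with $B_N=\binom N2\binom N\nu/A_N$. Raising the fidelity costs memory but does not lower this bound on $P$.

For $N=3$ a simpler variant gives explicit constants. Only nodes 1 and 2 emit, onto a balanced beam splitter with a detector at each output. We require that clicks occur in a single bin $t$ and that both memories lie in ${\rm span}\{\ket\varnothing,\ket t\}$. Single emission yields a Bell pair with probability $\eta/2$, and double emission passes with probability at most $\eta/(2d)$. The W state then attaches node 3 with probability $2/3$, so that $P\geq\eta/3$ and $F\geq d/(d+1)$.

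\section{The effects of photon loss on an arbitrary scheme}\label{sec:bounds}

In this section we show that the schemes above are optimal in the senses (i)--(iii). A {\it one-round scheme} consists of four steps.

(a) The nodes start from $\ket{W_N}$ and local ancillas and run any LOCC protocol. Each node then emits light, which may be entangled with its memory.

(b) Each photon independently reaches the station with probability $\eta$.

(c) The station performs any measurement whose elements commute with the total number of arriving photons, and announces the result. The measurement may depend on the messages of step (a).

(d) The nodes run any LOCC protocol and either declare failure or output one qubit each.

Memory dimensions and the numbers of modes, photons and outcomes are finite but arbitrary. The scheme is {\it exact} if the output given success is $\ket{{\rm GHZ}_N}$. Step (c) covers every passive network followed by photon counters or on/off detectors. The class thus contains Ref.~\cite{Wang} and all schemes of Secs.~\ref{sec:ring} and \ref{sec:time}.

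\medskip\noindent{\it Form of the output.} We refine every local operation into single Kraus operators, measuring discarded systems in some basis. We also refine the station measurement into rank-one elements of definite photon number $k$. A complete record of outcomes ending in success is called a branch. In a branch, everything done at node $i$ composes to a $2\times2$ matrix $K_i(z_i)$ from the input qubit to the output qubit. Its entries are polynomials in variables $z_i$, which stand for the creation operators of the modes emitted by that node. Writing $f_i=K_i\ket0$ and $h_i=K_i\ket1$, we have
\begin{equation}\label{Phi}
\Phi(z)=\bigotimes_iK_i(z_i)\ket{W_N}=\frac{1}{\sqrt N}\sum_{j=1}^Nh_j(z_j)\otimes\bigotimes_{i\neq j}f_i(z_i).
\end{equation}
Loss replaces $z$ by $\sqrt\eta\,y+\sqrt{1-\eta}\,w$, where $y$ describes the arriving light and $w$ the lost light. Projecting onto a $k$-photon state amounts to applying a homogeneous differential operator $D$ of order $k$ in $y$, with constant coefficients, and setting $y=0$. The joint state of the output qubits and the lost light is therefore
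\begin{equation}\label{out}
\eta^{k/2}\,(D\Phi)\big(\sqrt{1-\eta}\,w\big).
\end{equation}
The $k$ derivatives act on at most $k$ factors of each term in Eq.~(\ref{Phi}). This gives the property on which the bounds rest:

\smallskip
$(*)$ {\it $D\Phi(z)$ is a sum of product vectors, each containing at least $N-k-1$ undifferentiated factors $f_i(z_i)$.}

\medskip\noindent{\it Number of detected photons.} Let $0<\eta<1$ and let the scheme be exact. A mixture is pure only if all its components coincide, so every branch of nonzero probability satisfies
\begin{equation}\label{exact}
D\Phi(z)=g(z)\ket{{\rm GHZ}_N}
\end{equation}
with a nonzero polynomial $g$. We assume $k\leq N-2$ and derive a contradiction.

Call node $i$ {\it rigid} if all values of $f_i$ lie in a single one-dimensional subspace of $\mathbb C^2$. For a rigid node let $\varphi_i$ be a constant nonzero covector that annihilates this subspace. It then annihilates all derivatives of $f_i$ as well. For a nonrigid node put
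\begin{equation}
\varphi_i(z_i)=\langle1|f_i(z_i)\rangle\bra0-\langle0|f_i(z_i)\rangle\bra1 ,
\end{equation}
which annihilates $f_i(z_i)$. Write $\varphi_i^x=\varphi_i\ket x$ for $x=0,1$. At a nonrigid node, $\varphi_i^0$ and $\varphi_i^1$ are linearly independent polynomials. Let $Q_x$ be the product of $\varphi_i^x$ over all nonrigid nodes. If there is at least one such node, then $Q_0$ and $Q_1$ are linearly independent too, as one sees by fixing the variables of all other nodes at generic values.

By $(*)$, the covector $\bigotimes_i\varphi_i$ annihilates $D\Phi$. Since $g\neq0$, Eq.~(\ref{exact}) gives
\begin{equation}
\prod_i\varphi_i^0+\prod_i\varphi_i^1=0
\end{equation}
identically. If at most one node were rigid, this would be a nontrivial linear relation between $Q_0$ and $Q_1$. Hence at least two nodes are rigid.

For any two rigid nodes $i$ and $i'$, the covector $\varphi_i\otimes\varphi_{i'}$ annihilates $D\Phi$, because each term of Eq.~(\ref{Phi}) contains only one factor $h_j$. It therefore annihilates the GHZ state. As $N\geq3$, this means $\varphi_i^0\varphi_{i'}^0=\varphi_i^1\varphi_{i'}^1=0$. One of the two covectors is thus proportional to $\bra0$ and the other to $\bra1$. This cannot hold for all pairs among three nodes, so exactly two nodes are rigid. After relabeling we may take $\varphi_1=\bra0$ and $\varphi_2=\bra1$.

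We now apply $\bra x_1\bra x_2\otimes\bigotimes_{i\geq3}\varphi_i$ to Eq.~(\ref{exact}). For $x=0$ only the term $j=1$ of Eq.~(\ref{Phi}) survives, and for $x=1$ only the term $j=2$. In both cases each of the $N-2$ factors $f_3,\dots,f_N$ must be differentiated, so no derivative is left for nodes 1 and 2. We obtain
\begin{equation}
g\,Q_x=G_x(z_1,z_2)\,R(z_3,\dots,z_N),\qquad x=0,1,
\end{equation}
where $G_0=\langle0|h_1\rangle\langle0|f_2\rangle$ and $G_1=\langle1|f_1\rangle\langle1|h_2\rangle$, and the polynomial $R$ is the same for both values of $x$. The left sides are nonzero, so $G_0,G_1\neq0$ and $G_1Q_0=G_0Q_1$. Fixing $z_1$ and $z_2$ at generic values gives a nontrivial linear relation between $Q_0$ and $Q_1$, which is the desired contradiction.

We conclude that {\it for $\eta<1$, every branch of an exact one-round scheme has at least $N-1$ detected photons}, however many photons are emitted. The scheme of Sec.~\ref{sec:ring} attains this number.

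If the nodes start unentangled, then $\Phi=\bigotimes_if_i$. No node can be rigid, since its output qubit would be unentangled. For $k\leq N-1$ the covector $\bigotimes_i\varphi_i$ annihilates $D\Phi$, which gives the impossible relation $Q_0+Q_1=0$. So $N$ photons are needed in that case, and the W state saves exactly one.

\medskip\noindent{\it Optimal probability.} Let the scheme be exact and let each node emit at most one photon. We may assume $\eta<1$, since the bound is trivial otherwise. Fix the refined outcomes of step (a), and let $q_n$ be the conditional probability that $n$ photons are emitted in total.

If $q_N>0$, the normalized $N$-photon component of the state is $\ket\Xi=\bigotimes_iV_i\ket{W_N}$. Here $V_i$ is a linear map from the input qubit to the memory and photon of node $i$. Choose unit vectors $\ket{v_i}$ such that $V_i\ket0$ is a multiple of $\ket{v_i}$. Then
\begin{equation}
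\ket\Xi=\alpha_0\bigotimes_i\ket{v_i}+\sum_{j=1}^N\alpha_j\ket{v_j^\perp}\otimes\bigotimes_{i\neq j}\ket{v_i},
\end{equation}
with unit vectors $\ket{v_j^\perp}$ orthogonal to $\ket{v_j}$. The reduced state of node $j$ together with its photon has rank at most two, and its expectation value in $\ket{v_j}$ is $1-|\alpha_j|^2$. Its second eigenvalue $\mu_j$ is therefore at most $|\alpha_j|^2$, and
\begin{equation}\label{poly}
\sum_{j=1}^N\mu_j\leq1 .
\end{equation}
For three qubits this is the known inequality for the entanglement polytope of the W class~\cite{Walter}.

Counting the arriving photons, and recording in the environment which photons were lost, changes neither the success probability nor the output. Since success requires $k\geq N-1$, only three kinds of event contribute. In the first, $N$ photons are emitted and all arrive, with probability $q_N\eta^N$. In the second, $N-1$ photons are emitted and all arrive, with probability $q_{N-1}\eta^{N-1}$. In the third, $N$ photons are emitted and only that of node $j$ is lost, with probability $q_N\eta^{N-1}(1-\eta)$ for each $j$.

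In the third kind of event the conditional state is $\ket\Xi$, with photon $j$ held by the environment. Place node $j$ and its lost photon on one side of a cut, and everything else, including the station, on the other. All remaining operations are LOCC across this cut, and success produces a maximally entangled pair of qubits across it. A pure state with Schmidt weights $1-\mu\geq\mu$ yields such a pair by LOCC with probability at most $2\mu$~\cite{Vidal,LP}. With Eq.~(\ref{poly}) and $q_N+q_{N-1}\leq1$, we find
\begin{equation}\label{upper}
P\leq q_N\eta^N+q_{N-1}\eta^{N-1}+2q_N\eta^{N-1}(1-\eta)\sum_j\mu_j\leq\eta^{N-1}(2-\eta).
\end{equation}
The bound is unchanged by averaging over the outcomes of step (a).

Together with Eq.~(\ref{pgen}), this proves that {\it the maximal success probability of an exact one-round scheme with at most one photon per node is $\eta^{N-1}(2-\eta)$}. By Eq.~(\ref{ptime}), for $N=3$ it is also the supremum over schemes that use only passive optics and on/off detectors.

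\medskip\noindent{\it Imperfect fidelity.} We finally drop exactness. Tracing out the lost light in the coherent-state basis shows that the output of a branch is a mixture of the vectors $D\Phi(z)$. Fix $z$, let $\Pi_i$ be a rank-one projector whose range contains $f_i(z_i)$, and put $S=\sum_i\Pi_i$. By $(*)$, the vector $D\Phi(z)$ lies in the spectral subspace $S\geq N-k-1$. Every qubit of the GHZ state is maximally mixed, so its expectation value of $S$ is $N/2$. For $k<N-1$, Markov's inequality bounds the weight of the GHZ state in that subspace, and hence the fidelity of the branch, by $N/[2(N-k-1)]$.

Branches with $k<\nu=\lceil N/2\rceil-1$ thus have fidelity at most
\begin{equation}
F_N=\frac{N}{2\lfloor N/2\rfloor+2}<1 .
\end{equation}
With at most one photon per node, the probability that at least $\nu$ photons arrive is at most $\binom N\nu\eta^\nu$. A scheme of overall fidelity $F$ therefore obeys $FP\leq F_NP+(1-F_N)\binom N\nu\eta^\nu$. For $F>F_N$ this gives
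\begin{equation}
P\leq\frac{1-F_N}{F-F_N}\binom N\nu\eta^{\nu}.
\end{equation}
For three nodes the bound reads $P\leq3\eta/(4F-3)$. Comparing with Eq.~(\ref{papprox}), we conclude that {\it for every fixed $F$ with $F_N<F<1$, the optimal success probability is of order $\eta^{\lceil N/2\rceil-1}$, and passive optics attains this order}. This does not conflict with Eq.~(\ref{main}), because the memory dimension in Eq.~(\ref{papprox}) grows without bound as $F\to1$.

\section{The effects of cavity decay and spontaneous decay}

We return to the scheme of Sec.~\ref{sec:ring} and include dissipation at identical nodes. Let $\kappa$ be the energy decay rate of the cavity and $\gamma$ the spontaneous decay rate of $\ket{f_j}$. A fraction $\beta$ of the spontaneous decays ends in $\ket{g_j}$ and the rest in $\ket{e_j}$, with independent decay channels for $j=L,R$. The master equation of Ref.~\cite{Wang} has $\beta=1/2$. The drive is kept constant until emission is complete, and clicks are accepted at all times.

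Before the first quantum jump, the amplitudes of $\ket{g_j,0}$, $\ket{f_j,0}$ and $\ket{e_j,1}$ obey
\begin{equation}\label{amp}
{\rm i}\dot c_g=\Omega c_f,\qquad
{\rm i}\dot c_f=\Big(\Delta-\frac{{\rm i}\gamma}{2}\Big)c_f+\Omega c_g+\lambda_cc_e,\qquad
{\rm i}\dot c_e=\lambda_cc_f-\frac{{\rm i}\kappa}{2}c_e .
\end{equation}
The first jump is a cavity emission with probability $p_c=\kappa\int|c_e|^2dt$, and a spontaneous decay with probability $p_s=\gamma\int|c_f|^2dt=1-p_c$. Since $c_e$ vanishes at $t=0$ and as $t\to\infty$, the last of Eqs.~(\ref{amp}) gives
\begin{equation}
\lambda_c^2\int|c_f|^2dt=\int|\dot c_e|^2dt+\frac{\kappa^2}{4}\int|c_e|^2dt .
\end{equation}
It follows that
\begin{equation}
p_s=\frac{1+b}{C+1+b},\qquad C=\frac{4\lambda_c^2}{\kappa\gamma},\qquad b=\frac{4\int|\dot c_e|^2dt}{\kappa^2\int|c_e|^2dt}.
\end{equation}
Here $C$ is the cooperativity, and $b$ is small when the photon is emitted slowly. This is the usual cooperativity scaling of cavity photon sources~\cite{Goto}.

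A decay to $\ket{e_j}$ removes the photon, and the event is rejected. A decay to $\ket{g_j}$ restarts the emission. An active atom thus emits a cavity photon with total probability $p_c/(1-\beta p_s)$, and a fraction $1-\beta p_s$ of these photons are not preceded by a spontaneous decay. Accepted events have one photon per clicking port, so their probability does not depend on the wave packets. Equation~(\ref{pring}) therefore holds with $\eta=\eta_0p_c/(1-\beta p_s)$, where $\eta_0$ accounts for output coupling, transmission and detection.

The two terms of Eq.~(\ref{ringghz}) keep equal weights. All emitters use the $R$ transition in one term and the $L$ transition in the other, so any spontaneous decay distinguishes them. Their coherence survives precisely when none of the $N-1$ emitters has decayed. Hence
\begin{equation}
F=\frac{1+(1-\beta p_s)^{N-1}}{2}\geq1-\frac{(N-1)\beta(1+b)}{2C},
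\end{equation}
independently of $\eta_0$.

\section{Conclusions}

In summary, we have determined the optimal probability $\eta^{N-1}(2-\eta)$ for converting a W state exactly into a GHZ state in one round with at most one photon per node. For three nodes it is approached with time-bin photons, one three-port beam splitter and on/off detectors. An exact conversion needs $N-1$ detected photons, and a ring scheme achieves this with one atomic level more than in Ref.~\cite{Wang}. For the $^{40}{\rm Ca}^+$ levels proposed there, a sublevel of $3^2D_{5/2}$ is a candidate for $\ket s$. When a small fixed infidelity is allowed, the optimal exponent of $\eta$ drops to $\lceil N/2\rceil-1$.

Some questions remain open. For $N\geq4$ our passive schemes reach the optimal exponents, but we attain the full value in Eq.~(\ref{main}) only with a general measurement at the station. We have not found the optimal prefactor for approximate conversion. Our bounds also do not cover phase-sensitive detection, such as homodyning, or repeated rounds of emission.

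\end{document}
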